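# Canonical general relativity: well-posed evolution of rough Dirac fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from Clayton's Hamiltonian description of matter in a linear frame, we prove that the Einstein-Dirac system is locally well posed on its natural phase space: triad in $H^s$, extrinsic curvature in $H^{s-1}$ and spinor in $H^{s-1/2}$, for every $s>13/6$. For $s>19/6$ the spinor may be a full derivative rougher than the triad, and this is optimal. Harmonic coordinates can fail whenever the spinor is rougher than the metric. We find that the responsible part of the stress-energy tensor is pure gauge, and remove it with a gauge source function built from the spinor. Scalar and Maxwell fields may be included.

## 1. Introduction

This work continues the study of matter fields in a linear frame begun by Clayton [1]. He put the Einstein-Dirac (E-D) system in standard Hamiltonian form, argued that its derivative coupling is benign because the compatibility conditions and light cones are unchanged, and announced a local existence result in harmonic coordinates. We show that the coupling is benign in a stronger sense: the evolution is well posed on the Sobolev spaces that the canonical structure singles out.

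Let $\Sigma$ be a closed oriented three-manifold. Every spin structure on $\Sigma$ is trivialized by a global frame, so we treat the (commuting) spinor $\psi$ as a $\mathbb C^4$-valued function. Fix a smooth global frame $\partial_i$ on $\Sigma$, not necessarily commuting. Put $\partial_0=\partial_t$, and let $\vartheta^\mu$ be the dual coframe. For a tetrad $e_A=e_A^\mu\partial_\mu$ of signature $(+,-,-,-)$ we write

$$\omega_{ABC}=g(e_B,\nabla_Ae_C),\qquad \Omega_A=\tfrac14\omega_{ABC}\gamma^B\gamma^C,\qquad \nabla_A\psi=e_A[\psi]+\Omega_A\psi .$$

We also set $\mathcal D=\gamma^A\nabla_A$ and $\hat X=X_A\gamma^A$. The real bilinear forms $\langle\psi,\chi\rangle_B:=\mathrm{Re}(i\bar\psi\gamma_B\chi)$ are *antisymmetric* in $\psi$ and $\chi$. The field equations are

$$G_{AB}=\kappa T_{AB},\qquad i\mathcal D\psi=m\psi,\qquad T_{AB}=\Theta_{(AB)},\qquad \Theta_{AB}:=\langle\psi,\nabla_A\psi\rangle_B, \tag{1}$$

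with $\kappa=\frac12$ in the units of [1].

Initial data consist of a triad $E_a$, the extrinsic curvature $K_{ab}$ and a spinor $\psi_0$. The triad defines a positive metric $h$ with connection $D_a$. With $\alpha^a=\gamma^0\gamma^a$ and $\sigma^{ab}=-\frac i2[\alpha^a,\alpha^b]$, the constraints are

$$\begin{aligned}R_h+(\mathrm{tr}K)^2-|K|^2&=2\kappa\big[\mathrm{Re}(-i\psi_0^\dagger\alpha^aD_a\psi_0)+m\bar\psi_0\psi_0\big],\\ D_bK_{ab}-D_a\mathrm{tr}K&=\kappa\big[\mathrm{Re}(i\psi_0^\dagger D_a\psi_0)-\tfrac14D_b(\psi_0^\dagger\sigma^{ab}\psi_0)\big].\end{aligned}\tag{2}$$

We take $(E,K,\psi_0)\in H^s\times H^{s-1}\times H^r$. The natural choice is $r=s-\frac12$, the only one for which the three norms scale alike. The symplectic form corresponds to $s=\frac12$ on this line and the energy to $s=1$. However, a wave equation for an $H^s$ metric needs a source in $H^{s-1}$, and $T_{AB}$ contains $\partial\psi$. The usual reduction therefore requires $r\ge s$.

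**Theorem.** *Suppose that*

$$s>\tfrac{13}6,\qquad s-1\le r\le s,\qquad 2r>s+\tfrac76, \tag{3}$$

*and that $(E,K,\psi_0)\in H^s\times H^{s-1}\times H^r$ satisfies (2). Then (1) has a solution with these data on some $[0,\epsilon]\times\Sigma$, with*

$$e\in\bigcap_{j=0}^2C^j([0,\epsilon];H^{s-j}),\qquad \psi\in\bigcap_{j=0}^1C^j([0,\epsilon];H^{r-j}). \tag{4}$$

*The time $\epsilon$ depends only on bounds for the norms of the data and of $E^{-1}$. The solution depends continuously on the data in these norms, and is smooth if the data are. It is the only solution in the space $Y^s\times Y^r$ of Section 4 that has the initial values (10a) and obeys the gauge conditions (12). The same holds when a scalar field and a Maxwell field, under which the spinor may be charged, are added with data in $H^s\times H^{s-1}$.*

Conditions (3) allow $r=s-\frac12$ for every $s>\frac{13}6$, and the whole range $s-1\le r\le s$ for $s>\frac{19}6$. This range cannot be enlarged. We show below that existence fails for $r<s-1$, while for $r>s$ the space $H^r$ is not preserved by $H^s$ frame rotations.

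The initial-value problem was formulated in [2]. Friedrich and Rendall [3] obtained symmetric hyperbolic equations by adding derivatives of the spinor as unknowns, and Müller and Nowaczyk [4] treated the maximal development. The closest work is that of Chen [5], who, with an idea going back to [6], squares the Dirac equation in wave coordinates and evolves $\psi$ at the regularity of the metric. For massive fields and the characteristic problem see [7, 8]. These results concern smooth or highly differentiable data. To our knowledge, no earlier Cauchy theorem for (1) allows $r<s$ or reaches below the classical threshold $s=\frac52$.

Several tools are borrowed. Gauge source functions are due to Friedrich [9], and the Lorenz frame gauge is used in [10]. Changes of gauge made frequency by frequency appear in Tao's work on wave maps [11]. The exponent $\frac{13}6$ comes from the Strichartz estimates of Tataru [12], which sharpen those of Bahouri and Chemin [13]. Chen [5] noticed that the leading Dirac source has no components purely tangential to the light cone. What is new here is that this source can be removed by a change of gauge.

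Section 2 gives two plane-symmetric examples that show the limits of the problem. In Section 3 we construct the gauge and the reduced equations, and in Section 4 we solve them. Scalar and Maxwell fields are added in Section 5.

## 2. Plane-Symmetric Fields

Let $\Sigma$ be a torus with coordinates $(x,y,z)$. We use the chiral representation, in which $\alpha^3=\mathrm{diag}(1,-1,-1,1)$.

We first show that $r\ge s-1$ is necessary. Take the flat triad, $K=0$ and $\psi_0=(e^{f},e^{-f},0,0)^{\mathsf T}$ with $f=f(z)$ real. The entries are real, $\bar\psi_0\psi_0=0$, and $\psi_0^\dagger\sigma^{a3}\psi_0$ is constant, so (2) holds for every $m$. On the initial slice $\Theta_{23}=0$ and $\Theta_{32}=2f'$. In any development, therefore,

$$R_{23}=\kappa f'\qquad\text{at }t=0 .$$

If (4) holds, the Ricci tensor is continuous in time with values in $H^{s-2}$, and so $f\in H^{s-1}$. Hence, for $1\le r<s-1$ and $f\in H^r\setminus H^{s-1}$, there is no development of class (4), whatever gauge is used.

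Next we show that harmonic coordinates fail for $s-1\le r<s$. Let $m=0$, $u=t-z$ and $v=t+z$, and consider

$$g=du\,dv-b(u)^2(dx^2+dy^2),\qquad \psi=a\,e^{i\theta(u)}o,\qquad o=(1,0,0,0)^{\mathsf T},$$

with the diagonal tetrad. The spinor $o$ is parallel and $\alpha^3o=o$, so the Dirac equation holds and $T=-a^2\theta'du^2$. Since $\mathrm{Ric}=-2(b''/b)\,du^2$, Einstein's equations reduce to $\kappa a^2\theta'=2b''/b$.

Choose a positive periodic $b\in H^{r+1}$ with $b'\notin H^s$. Because $\oint b''/b=\oint(b'/b)^2>0$, the constant $a$ can be chosen to make $e^{i\theta}$ periodic. This gives an exact solution with data in $H^s\times H^{s-1}\times H^r$.

On functions of $u$ and $v$ the wave operator is $4(\partial_u+b'/b)\partial_v$. The harmonic coordinates that agree with $(t,x,y,z)$ to first order at $t=0$ are therefore $(\tau,x,y,\tau-u)$, where

$$\tau=\frac1{2b(u)}\int_{-u}^vb(-w)\,dw,\qquad g(d\tau,d\tau)=\frac{b(-v)}{b(u)}\Big(1-2\tau\frac{b'(u)}{b(u)}\Big).$$

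On a level set of $\tau$, the function $u$ is affine in the harmonic coordinates and $v$ is an $H^{r+1}$ function of $u$. So for small $\tau\neq0$ the metric component $g(d\tau,d\tau)$ is not in $H^s$. The metric is of class $H^{r+1}$ in the original coordinates, so the loss is caused entirely by the gauge.

## 3. Dirac Spinors

To remove this loss in general, we write the roughest part of the one-forms $\langle\psi,d\psi\rangle_B$ as an exact differential. On $\mathbb R^3$, let $f=\sum_{j\ge0}f_j$, with $f_j=P_jf$, be the spatial Littlewood-Paley decomposition, and set

$$V_B:=\sum_{j'<j}\langle\psi_{j'},\psi_j\rangle_B,\qquad \rho_B:=\langle\psi,d\psi\rangle_B-dV_B . \tag{5}$$

Here $d$ is the spacetime differential. The terms $\langle\psi_{j'},d\psi_j\rangle_B$ with $j'<j$ cancel in $\rho_B$, and antisymmetry gives

$$\rho_B=\sum_j\langle\psi_j,\;d\psi_{\le j}+d\psi_{<j}\rangle_B . \tag{6}$$

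The derivative now never falls on the factor of higher frequency.

On $\Sigma$, fix functions $\zeta_n$ supported in charts, with $\sum\zeta_n^2=1$, and cutoffs $\tilde\zeta_n$ equal to one near $\operatorname{supp}\zeta_n$. Antisymmetry gives $\langle\psi,d\psi\rangle_B=\sum_n\langle\zeta_n\psi,d(\zeta_n\psi)\rangle_B$. We define $V_B=\sum_n\tilde\zeta_nV_B[\zeta_n\psi]$. Then $\rho_B$ is a finite sum of terms $\tilde\zeta_n\rho_B[\zeta_n\psi]$ of the form (6) and undifferentiated terms $-V_B[\zeta_n\psi]\,d\tilde\zeta_n$. We regard $V_B$ as the frame components of a covector.

### 3.1. The Reduced System

Let $\Box$ be the scalar wave operator of $g$, acting on components. Define

$$\Gamma_B:=g(e_B,\partial_\mu)\,\mathrm{div}\,\vartheta^\mu,\qquad \Lambda_{BC}:=\mathrm{div}\,\omega_{\cdot BC},\qquad W_{AB}:=R_{AB}-\Lambda_{AB}+\nabla_A\Gamma_B .$$

In $\Lambda_{BC}$ the indices $B,C$ are treated as labels. We write $\simeq$ for equality modulo polynomials of degree at most two in first derivatives of the fields, with coefficients smooth in the position and the fields.

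The Ricci identity gives

$$\nabla^D\nabla_D\vartheta^\mu_A=e_A[\mathrm{div}\,\vartheta^\mu]+R_A{}^D\vartheta^\mu_D+\nabla^D(d\vartheta^\mu)_{DA},$$

and the last term is $\simeq0$. Also $g(e_B,\nabla^D\nabla_De_A)\simeq\Lambda_{BA}=-\Lambda_{AB}$. Applying $\Box$ to $e^\mu_A=\vartheta^\mu(e_A)$, we find

$$W_{AB}\simeq g(e_B,\partial_\mu)\,\Box e^\mu_A . \tag{7}$$

The Lichnerowicz formula $\mathcal D^2=\nabla^A\nabla_A-\frac14R$ can be written as

$$\mathcal D^2=\Box+2\Omega^Ae_A+\Omega^A\Omega_A-\tfrac14\gamma^A\gamma^B(R_{AB}-\Lambda_{AB}).$$

It follows that

$$\mathcal D\big(\mathcal D-\tfrac14\hat\Gamma\big)=\Box+2\Omega^Ae_A+\Omega^A\Omega_A-\tfrac14\gamma^A\hat\Gamma\nabla_A-\tfrac14\gamma^A\gamma^BW_{AB}. \tag{8}$$

Second derivatives of the frame thus enter (8) only through $W_{AB}$.

The Dirac equation contains the term $\gamma^A\Omega_A\psi$, which is only in $H^{s-1}$. We absorb it by writing $\psi=S\xi$, where $S$ is an invertible $4\times4$ matrix whose columns are spinors. The reduced system for $(e,S,\xi)$ is

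$$W_{AB}=\kappa\big(\rho_B(e_A)+\langle\psi,\Omega_A\psi\rangle_B+\omega_A{}^D{}_BV_D-\tfrac12m\eta_{AB}\bar\psi\psi\big), \tag{9a}$$

$$\mathcal D\big(\mathcal D-\tfrac14\hat\Gamma\big)S=0, \tag{9b}$$

$$\gamma^AS\,e_A[\xi]=\big(-im+\tfrac14\kappa\hat V\big)S\xi . \tag{9c}$$

In (9b) we use (8) and replace $W_{AB}$ by the right side of (9a). In $\rho_B$ we eliminate $\partial_t\xi$ by (9c). Then (9a) and (9b) are wave equations for $e$ and $S$.

Put $C_B:=\Gamma_B+\kappa V_B$. At $t=0$ we prescribe

$$e_0=\partial_t,\qquad e_a=E_a,\qquad \partial_te_a=-K_{ab}E_b,\qquad C_B=0, \tag{10a}$$

$$S=1,\qquad \big(\mathcal D-\tfrac14\hat\Gamma\big)S=0,\qquad \xi=\psi_0 . \tag{10b}$$

On this slice $\mathrm{div}\,\vartheta^\mu$ equals $\partial_te_0^\mu$ plus terms determined by $E$, $\partial_iE$ and $K$. So $C_B=0$ fixes $\partial_te_0$, and (10b) then fixes $\partial_tS$. Both lie in $H^{s-1}$ and depend continuously on the data, because $V_B$ is a bounded quadratic map on $H^r\subset H^{s-1}$ (see Lemma 1).

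### 3.2. The Subsidiary System

Consider a smooth solution of (9) and (10). We do not assume the constraints. By (9b), the matrix $(\mathcal D-\frac14\hat\Gamma)S$ solves the massless Dirac equation. It vanishes initially, and hence everywhere. Using (5), equations (9a) and (9c) become

$$R_{AB}-\Lambda_{AB}+\nabla_AC_B=\kappa\big(\Theta_{AB}-\tfrac12m\eta_{AB}\bar\psi\psi\big), \tag{11a}$$

$$i\mathcal D\psi=m\psi+\chi,\qquad \chi:=\tfrac i4\hat C\psi . \tag{11b}$$

Since $\mathrm{Re}(\bar\psi\chi)=0$, the trace of $\Theta_{AB}$ is $m\bar\psi\psi$. When $C=0$, equations (11) are therefore equivalent to (1) together with the gauge conditions

$$\Gamma_B=-\kappa V_B,\qquad \Lambda_{AB}=-\kappa\Theta_{[AB]}. \tag{12}$$

In general the symmetric part of (11a) is

$$G_{AB}+\nabla_{(A}C_{B)}-\tfrac12\eta_{AB}\nabla^DC_D=\kappa T_{AB}. \tag{13}$$

To take its divergence we use (11b) to compute

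$$\begin{aligned}\nabla^A\Theta_{AB}&=\langle\psi,\mathcal D^2\psi\rangle_B=\mathrm{Re}\big(\bar\psi\gamma_B(\mathcal D-im)\chi\big),\\ \nabla^A\Theta_{BA}&=\mathrm{Re}\big(i\,\overline{\mathcal D\psi}\,\nabla_B\psi+i\bar\psi\nabla_B\mathcal D\psi\big)=\mathrm{Re}\big(\bar\psi\nabla_B\chi-\bar\chi\nabla_B\psi\big).\end{aligned}$$

The curvature terms in these two lines are real multiples of $R\langle\psi,\psi\rangle_B$ and $R_B{}^D\langle\psi,\psi\rangle_D$, which vanish. The Bianchi identity now gives

$$\nabla^A\nabla_AC_B+R_{BD}C^D=\kappa\,\mathrm{Re}\big(\bar\psi\gamma_B(\mathcal D-im)\chi+\bar\psi\nabla_B\chi-\bar\chi\nabla_B\psi\big). \tag{14}$$

In frame components, second derivatives of $e$ enter the left side only through $(R_{DB}-\Lambda_{DB})C^D$, which we eliminate by (11a). Where $e$, $e^{-1}$, $(g^{00})^{-1}$, $\psi$ and $V$ are bounded we have $|C|\lesssim1+|\partial e|$, and so

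$$|g^{\mu\nu}\partial_\mu\partial_\nu C|\lesssim(1+|\partial e|)\,|\partial C|+\big(1+|\partial e|^2+|\partial\psi|\big)\,|C| . \tag{15}$$

Finally, $C$ and $\chi$ vanish at $t=0$, so (13) gives

$$\partial_tC_B=-2(G_{0B}-\kappa T_{0B})\qquad\text{at }t=0. \tag{16}$$

After $\nabla_0\psi$ is eliminated by the Dirac equation, the right side consists of constant multiples of the violations of (2).

## 4. The Initial-Value Problem

By (3) we can fix $\lambda\in(\frac76,\frac32]$ with $s>1+\lambda$ and $2r>s+\lambda$. Note that $r>\frac53$. On a time interval $[0,\epsilon]$ with $\epsilon\le1$, define

$$X^\ell=L^\infty H^\ell\cap L^2C_*^{\ell-\lambda},\qquad Y^\ell=\{f\in X^\ell:\ \partial_tf\in X^{\ell-1}\},$$

where $C_*^\ell=B^\ell_{\infty,\infty}$ is the Zygmund space. In particular $X^{s-1}\subset L^2L^\infty$. If $s>\frac52$ and $2r>s+\frac32$ we may take $\lambda=\frac32$. Then $X^\ell=L^\infty H^\ell$, and uniqueness needs no condition beyond (4) and the gauge.

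We use three standard facts from Chapter 2 of [14].

- Sobolev products: $H^{\ell_1}\cdot H^{\ell_2}\subset H^\ell$ if $\ell_1+\ell_2>0$, $\ell\le\min(\ell_1,\ell_2)$ and $\ell<\ell_1+\ell_2-\frac32$.
- Moser's estimate: for smooth $F$ and bounded $f$, $\|F(f)\|\le c(\|f\|_\infty)(1+\|f\|)$ in $H^\ell$ and $C^\ell_*$ with $\ell>0$.
- Dyadic sums: a series whose $j$th term has spectrum in an annulus of size $2^j$ can be estimated termwise in these spaces. For $\ell>0$, a ball of that size suffices.

**Lemma 1.** *Let $f\in X^{\ell_1}$ and $w\in X^{\ell_2}$. In (i) and (ii) assume that $\ell_1+\ell_2>\lambda$ and $\ell\le\min(\ell_1,\ell_2)$.*

*(i) If $\ell<\ell_1+\ell_2-\lambda$, then $fw\in L^2H^\ell$.*

*(ii) If $\ell<\ell_1+\ell_2-\frac32$, then $fw$ and $\sum_{j'<j}f_{j'}w_j$ belong to $X^\ell$.*

*(iii) If $0<\ell\le\ell_1$ and $\ell<\ell_1+\ell_2-\lambda$, then $\sum_jf_jw_{\le j}$ and $\sum_jf_jw_{<j}$ belong to $L^2H^\ell$.*

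*In each case the norm with $\ell$ raised by $k\ge0$ is bounded by a multiple of $\|f\|_{X^{\ell_1+k}}\|w\|_{X^{\ell_2}}+\|f\|_{X^{\ell_1}}\|w\|_{X^{\ell_2+k}}$.*

*Proof.* Since $\ell_1-\ell\ge0$ and $\ell_1-\ell>\lambda-\ell_2$, summing a geometric series gives

$$\|w_{\le j}\|_\infty\lesssim2^{j(\ell_1-\ell)}\|w\|_{C_*^{\ell_2-\lambda}} .$$

Multiplying by $\|f_j\|_{L^2}$ proves (iii), and bounds the terms $f_jw_{<j-2}$ in (i). In case (ii) the same inequality holds with $\|w\|_{H^{\ell_2}}$ on the right, which bounds these terms in both parts of the $X^\ell$ norm. The terms $f_{<j-2}w_j$ are treated symmetrically.

For $|j-j'|\le2$ we have

$$\|f_jw_{j'}\|_{L^2}\lesssim2^{-j(\ell_1+\ell_2-\lambda)}\|f\|_{H^{\ell_1}}\|w\|_{C_*^{\ell_2-\lambda}} .$$

These terms therefore sum in $L^2H^{\ell'}$ for every $\ell'<\ell_1+\ell_2-\lambda$, which completes (i). For (ii), take $\ell'=\ell+\frac32-\lambda$ and use $H^{\ell'}\subset C_*^{\ell-\lambda}$. The $L^\infty H^\ell$ bound for these terms is the remainder estimate in the Sobolev product law.

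Each family of terms was bounded separately, so the partial product in (ii) is covered. The last assertion follows by placing the $k$ extra derivatives on the factor of higher frequency. ∎

### 4.1. The Linear System

Write $U=(e,S)$. Let $\mathcal U$ be the open set of values for which $e$ and $S$ are invertible, $e_0^0>0$, and $dt$ and $\partial_t$ are timelike. The matrices $\Upsilon^\mu=e_A^\mu S^{-1}\gamma^AS$ satisfy $\{\Upsilon^\mu,\Upsilon^\nu\}=2g^{\mu\nu}$. Define

$$L=(\Upsilon^0)^{-1}\Upsilon^\mu\partial_\mu=\partial_t+Z^i\partial_i,\qquad \tilde\Box=(g^{00})^{-1}g^{\mu\nu}\partial_\mu\partial_\nu .$$

The operator $L$ is symmetrizable, because $S^\dagger\gamma^0S\Upsilon^\mu$ is Hermitian, and positive for $\mu=0$.

We need the following estimate of Tataru [12]. Let $g$ be a metric on $[0,\epsilon]\times\mathbb R^3$ with values in a compact set of Lorentzian metrics for which $dt$ and $\partial_t$ are timelike. Suppose that $\|\partial g\|_{L^1L^\infty}\le1$. Then, for $p>2$ and $\frac1p+\frac1q=\frac12$,

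$$\big\||D|^{1-\frac7{3p}}w\big\|_{L^pL^q}\lesssim\|\partial w\|_{L^\infty L^2}+\|g^{\mu\nu}\partial_\mu\partial_\nu w\|_{L^1L^2}. \tag{17}$$

Taking $p$ close to 2 and using Bernstein's inequality, the right side together with $\|w\|_{L^\infty L^2}$ controls $\|w\|_{L^2C_*^{1-\lambda}}$. This is where $\lambda>\frac76$ is used.

**Lemma 2.** *Let $U(0)$ take values in a fixed compact subset of $\mathcal U$, with $\|U(0)\|_{H^s}\le N$ and $\|U\|_{Y^s}\le M$. For $\epsilon\le\epsilon(N,M)$, and for $\xi\in X^\ell$ and $f\in Y^\ell$,*

$$\|\xi\|_{X^\ell}\le c(N)\big(\|\xi(0)\|_{H^\ell}+\|L\xi\|_{L^1H^\ell}\big),\qquad 0<\ell\le s, \tag{18a}$$

$$\|f\|_{Y^\ell}\le c(N)\big(\|(f,\partial_tf)(0)\|_{H^\ell\times H^{\ell-1}}+\|\tilde\Box f\|_{L^1H^{\ell-1}}\big),\qquad 1<\ell\le s. \tag{18b}$$

*For smooth fields, $k\ge1$ and $\epsilon\le\epsilon_k(M)$, the estimates also hold at index $\ell+k$, with constants $c_k(M)$. One must then add to the right side the left side at index $\ell$, multiplied by $1+\|U(0)\|_{H^{s+k}}+\epsilon^{1/2}\|U\|_{Y^{s+k}}$.*

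*Proof.* Interpolation between $H^{s-1}$ and $H^s$ gives $\|U(t)-U(0)\|_{H^{s-1/2}}\lesssim\epsilon^{1/2}M$. With $H^s\subset C_*^{s-1/2-\lambda}$ this yields

$$\|U\|_{X^{s-1/2}}\lesssim N+\epsilon^{1/2}M,\qquad \|\partial U\|_{L^1L^\infty}\lesssim\epsilon^{1/2}M . \tag{19}$$

In particular $U$ stays in a compact subset of $\mathcal U$.

We localize by a partition of unity. The resulting errors are bounded by $\epsilon\,c(M)\|\xi\|_{X^\ell}$ and can be absorbed. We take the charts small enough that $U$ can be cut off to a constant without leaving $\mathcal U$, and work on $\mathbb R^3$.

We first claim that

$$\|w\|_{X^1}\lesssim\|w(0)\|_{H^1}+\|Lw\|_{L^1H^1} \tag{20}$$

for $w$ smooth in space. By mollifying we may assume that $U$ is smooth, and by Duhamel's principle that $Lw=0$. The energy estimates for $w$ and $\partial_iw$ bound $w$ in $L^\infty H^1$, and the equation then bounds $\partial_tw$ in $L^\infty L^2$. Moreover

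$$g^{\mu\nu}\partial_\mu\partial_\nu w=-\Upsilon^\mu(\partial_\mu\Upsilon^\nu)\partial_\nu w\in L^1L^2 .$$

So (17) gives (20).

We apply (20) to $\xi_j$, which satisfies $L\xi_j=(L\xi)_j-[P_j,Z^i]\partial_i\xi$. Split the commutator as

$$[P_j,Z]\partial\xi=[P_j,Z_{<j-3}]\partial\xi-Z_{\ge j-3}\partial\xi_j+P_j(Z_{\ge j-3}\partial\xi_{\ge j-5})+P_j(Z_{\ge j-3}\partial\xi_{<j-5}).$$

The first three terms have $H^1$ norm at most a multiple of $2^j\|Z\|_{W^{1,\infty}}\sum_{j'\ge j-5}\|\xi_{j'}\|_{L^2}$. In the last term only frequencies of $Z$ comparable to $2^j$ contribute. There we use $\|\partial\xi_{<j-5}\|_\infty\lesssim2^{j(s-\ell)}\|\xi\|_{C_*^{\ell-\lambda}}$, which holds because $\ell\le s$ and $s>1+\lambda$. Since $\ell>0$, we obtain

$$\Big(\sum_j2^{2j(\ell-1)}\|[P_j,Z]\partial\xi\|_{H^1}^2\Big)^{1/2}\lesssim\|Z\|_{W^{1,\infty}}\|\xi\|_{H^\ell}+\|Z\|_{H^s}\|\xi\|_{C_*^{\ell-\lambda}}, \tag{21}$$

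where the constant value of $Z$ is subtracted in the $H^s$ norm. The time integral of (21) is at most $\epsilon^{1/2}c(M)\|\xi\|_{X^\ell}$. Multiplying (20) for $\xi_j$ by $2^{j(\ell-1)}$, square summing, and absorbing this term proves (18a).

For (18b), take $f$ scalar and form the matrix $\Phi=\Upsilon^\mu\partial_\mu f$. Then $L\Phi=\Upsilon^0\tilde\Box f$, up to terms $F(U)\partial U\partial f$ and $F(U)\partial f$. By Lemma 1 these have $L^1H^{\ell-1}$ norm at most $\epsilon^{1/2}c(M)\|f\|_{Y^\ell}$. Apply (18a) to $\Phi$ at index $\ell-1$, and recover $\partial f$ from

$$\mathrm{tr}(\Upsilon^\mu\Phi)=4g^{\mu\nu}\partial_\nu f .$$

By Lemma 1(ii) and (19), multiplication by functions of $U$ is bounded on $H^{\ell-1}$ and $X^{\ell-1}$ with a constant $c(N)$. This proves (18b).

At index $\ell+k$, the last term of (21) becomes $\|Z\|_{H^{s+k}}\|\xi\|_{C_*^{\ell-\lambda}}$. The products are bounded by the last assertion of Lemma 1, using the analogue of (19) in $X^{s+k-1/2}$. This gives the stated additional term. ∎

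### 4.2. The Nonlinear System

Let $z=(U,\xi)$, and for $k\ge-1$ put

$$\mathcal X_k=Y^{s+k}\times X^{r+k},\qquad \mathcal H_k=H^{s+k}\times H^{s+k-1}\times H^{r+k}.$$

System (9) has the form

$$\tilde\Box U=\mathcal N_1(z),\qquad L\xi=\mathcal N_2(z).$$

Here $\mathcal N_1$ is a sum of smooth functions $F(U)$ multiplied by one of

$$1,\quad \partial U,\quad \partial U\partial U,\quad \psi\psi,\quad V,\quad \psi\psi\,\partial U,\quad V\partial U,\quad \rho,$$

and $\mathcal N_2$ is a sum of terms $F(U)\xi$ and $F(U)V\xi$. Smooth dependence on position is understood.

Suppose that $\|z\|_{\mathcal X_0}\le M$, so that $F(U)\in X^s$. We apply Lemma 1 with the following triples $(\ell_1,\ell_2,\ell)$.

| Part | Triples | Conclusion |
|---|---|---|
| (ii) | $(s,r,r)$, $(r,r,r)$ | $\psi,\ \psi\psi,\ V,\ \mathcal N_2\in X^r\subset X^{s-1}$ |
| (ii) | $(s-1,r,r-1)$, $(s,r-1,r-1)$ | $\partial\psi\in X^{r-1}$ |
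| (ii) | $(s,s-1,s-1)$ | $F(U)\partial U\in X^{s-1}$ |
| (i) | $(s-1,s-1,s-1)$ | the products containing $\partial U$ lie in $L^2H^{s-1}$ |
| (iii) | $(r,r-1,s-1)$ | $\rho\in L^2H^{s-1}$, by (6) |

The last line is the essential one. It uses exactly $r\ge s-1$ and $2r>s+\lambda$. Multiplication of $\rho$ by $F(U)$ is covered by the Sobolev product law.

Every triple remains admissible when $\ell$ and one of $\ell_1,\ell_2$ are lowered by one. Indeed $2r-1$, $s+r-2$ and $2s-3$ all exceed $\lambda$, and $s-2>0$. Writing $\delta$ for the difference between two fields of norm at most $M$, we obtain, for $k\ge0$,

$$\begin{aligned}\|\mathcal N_1\|_{L^1H^{s+k-1}}+\|\mathcal N_2\|_{L^1H^{r+k}}&\le\epsilon^{1/2}c_k(M)\big(1+\|z\|_{\mathcal X_k}\big),\\ \|\delta\mathcal N_1\|_{L^1H^{s-2}}+\|\delta\mathcal N_2\|_{L^1H^{r-1}}&\le\epsilon^{1/2}c(M)\,\|\delta z\|_{\mathcal X_{-1}} .\end{aligned}\tag{22}$$

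The terms $(\delta\tilde\Box)U$ and $(\delta L)\xi$ obey the second bound as well. This follows from Lemma 1(i) with the triples $(s-1,s-2,s-2)$ and $(s-1,r-1,r-1)$, since $\delta\tilde\Box$ contains no $\partial_t^2$.

*Smooth data.* Let $d=(U,\partial_tU,\xi)(0)$ be smooth, with $\|d\|_{\mathcal H_0}\le N$. Define $z^{n+1}$ by solving the linear equations with data $d$, and with coefficients and sources evaluated at $z^n$. For $z^0$, solve the homogeneous equations whose coefficients are given by a fixed smoothing of $U(0)$.

By (18) and (22), for a suitable $M=M(N)$ and small $\epsilon$, all iterates satisfy $\|z^n\|_{\mathcal X_0}\le M$ and the iteration contracts in $\mathcal X_{-1}$. The higher estimates are linear in the $\mathcal X_k$ norm. Applying them on successive subintervals, of a length depending only on $k$ and $M$, bounds the iterates in every $\mathcal X_k$ on all of $[0,\epsilon]$. The limit is a smooth solution, and

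$$\|z\|_{\mathcal X_k}\le c_k(N)\big(1+\|d\|_{\mathcal H_k}\big),\qquad \|\delta z\|_{\mathcal X_{-1}}\le c(N)\|\delta d\|_{\mathcal H_{-1}} . \tag{23}$$

The difference estimate applies on short intervals to any two solutions in $\mathcal X_0$, so these are determined by their data.

*Rough data.* We follow the frequency envelope form of the Bona-Smith argument [15]. Let $d\in\mathcal H_0$, decomposed dyadically using a fixed Laplacian on $\Sigma$. Put

$$a_j=2^{-j/2}+\sum_{j'}2^{-|j-j'|/2}\|d_{j'}\|_{\mathcal H_0},$$

which is square summable. For large $j$, let $z^{(j)}$ be the solution with data $d_{\le j}$. By (23),

$$\|z^{(j)}\|_{\mathcal X_1}\lesssim2^ja_j,\qquad \|z^{(j+1)}-z^{(j)}\|_{\mathcal X_{-1}}\lesssim2^{-j}a_j .$$

Use the first bound at frequencies above $2^j$ and the second below. This gives

$$\|z^{(J')}-z^{(J)}\|_{\mathcal X_0}^2\lesssim\sum_{j\ge J}a_j^2\qquad(J'>J).$$

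So $z^{(j)}$ converges in $\mathcal X_0$ to a solution $z$ of (9), uniformly for $d$ in compact sets. Each map $d\mapsto z^{(j)}$ is continuous into $\mathcal X_0$, by interpolation in (23). Hence $d\mapsto z$ is continuous. As a limit of smooth solutions, $z$ is continuous in time in the top norms, and the equations and the Sobolev product law give the rest of (4).

*The constraints.* Let $(E,K,\psi_0)$ satisfy (2). Approximate it by smooth data, which need not satisfy (2), and form the initial values (10) for each approximation. Both sides of (2) are continuous maps from $H^s\times H^{s-1}\times H^r$ into $L^2$. By (16), the corresponding $C^{(n)}$ vanish initially and $\partial_tC^{(n)}(0)\to0$ in $L^2$.

The approximating solutions have $\partial e$ bounded in $L^2L^\infty$ and $\partial\psi$ bounded in $L^\infty H^{r-1}\subset L^\infty L^3$. Since $H^1\subset L^6$, the wave energy inequality, (15) and Gronwall's lemma give

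$$\|C^{(n)}\|_{L^\infty H^1}\le c(M)\,\|\partial_tC^{(n)}(0)\|_{L^2}\longrightarrow0 . \tag{24}$$

Passing to the limit in (11), we obtain a solution of (1) and (12).

*Uniqueness.* Let $(e,\psi)\in Y^s\times Y^r$ satisfy (1), (10a) and (12). Then (9a) holds, so $W_{AB}\in L^2H^{s-1}$. The linear equation (9b), with data (10b), has a solution $S\in Y^s$: mollify its coefficients and use Lemmas 1 and 2.

The matrix $(\mathcal D-\frac14\hat\Gamma)S$ lies in $L^\infty H^1$ and solves the massless Dirac equation with zero data. Since $\omega\in L^1L^\infty$, the $L^2$ energy estimate shows that it vanishes. As long as $S$ is invertible, $\xi=S^{-1}\psi\in X^r$ therefore solves (9c).

Thus $(e,S,\xi)$ agrees with the solution constructed above on a short interval. The $S$ of that solution stays invertible, so the agreement extends to all of $[0,\epsilon]$. This proves the Theorem for the E-D system.

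## 5. Scalar and Maxwell Fields

Now add a scalar field $\phi$ with smooth potential $\mathcal V$, and a one-form $\mathcal A$ with field strength $\mathcal F=d\mathcal A$. They satisfy

$$\Box\phi+\mathcal V'(\phi)=0,\qquad \nabla^A\mathcal F_{AB}=\mathsf q\,J_B,\qquad J_B=\bar\psi\gamma_B\psi .$$

In (1), $\nabla_A\psi$ is replaced by $(\nabla_A+i\mathsf q\mathcal A_A)\psi$, and the usual scalar and Maxwell stress-energy tensors are added. The constraints (2) change accordingly and are supplemented by Gauss's law. The new data are $(\phi,\partial_t\phi)$ and $(\mathcal A_a,\mathcal F_{0a})$, both in $H^s\times H^{s-1}$.

In frame components the Maxwell operator contains second derivatives of the frame, a counterpart of the apparent derivative coupling found in [1]. These again combine into $W_{AB}$. Put $\mathcal G:=\nabla^A\mathcal A_A-\Gamma^A\mathcal A_A$. Since $\nabla^A\nabla_A\mathcal A_B\simeq\Box\mathcal A_B+\Lambda_{BD}\mathcal A^D$, the Ricci identity gives

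$$\nabla^A\mathcal F_{AB}+\nabla_B\mathcal G\simeq\Box\mathcal A_B-W_{BD}\mathcal A^D .$$

We take $\nabla^A\mathcal F_{AB}+\nabla_B\mathcal G=\mathsf qJ_B$ as the reduced Maxwell equation, with $\mathcal A_0=\mathcal G=0$ initially, and add $\mathcal G=0$ to (12).

To the bracket in (9a) we add $-\mathsf q\mathcal A_AJ_B$ and the trace-reversed scalar and Maxwell tensors. In (9c) we replace $-im$ by $-im-i\mathsf q\hat{\mathcal A}$. The operator $\mathcal D$ in (9b) remains the uncharged one. With $U=(e,S,\phi,\mathcal A)$, every new term is of a type listed in Section 4.2. The reduced system is therefore solved as before.

It remains to propagate the gauge. The curvature of the charged connection adds $\mathsf q\mathcal F_{BD}J^D$ to each of $\nabla^A\Theta_{AB}$ and $\nabla^A\Theta_{BA}$. The Maxwell tensor has divergence $-\mathcal F_{BD}(\mathsf qJ^D-\nabla^D\mathcal G)$, and the scalar tensor is conserved. The Lorentz force terms cancel, so (14), now written with charged derivatives, gains only the term $2\kappa\mathcal F_{BD}\nabla^D\mathcal G$ on the right.

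By (11b) we have $\nabla^BJ_B=\frac12C^BJ_B$. The divergence of the reduced Maxwell equation is therefore

$$\Box\mathcal G=\tfrac12\mathsf q\,C^BJ_B ,$$

and $\partial_t\mathcal G$ at $t=0$ is the violation of Gauss's law. Since $\mathcal F\in L^2L^\infty$ and $J\in L^\infty$, the argument for (24) applies to the pair $(C,\mathcal G)$. This completes the proof of the Theorem.

## 6. Discussion

The derivative coupling of a Dirac field enters the evolution in two places. The derivative of the spinor in the stress-energy tensor is, at leading order, a change of coordinates, and $V_B$ removes it. The derivative of the frame in the Dirac operator is absorbed by the matrix $S$, which is as regular as the frame itself. On later slices the boost to a surface-normal frame is of class $H^s$, so the induced data stay in $H^s\times H^{s-1}\times H^r$. The canonical evolution of [1] therefore preserves its natural phase space for every $s>\frac{13}6$.

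Some questions remain open. Our gauge is nonlocal in space, and for rough data we have proved uniqueness only within it. For $s\le\frac{19}6$ we do not know whether the condition $2r>s+\frac76$ is necessary. Nor have we reached the range $s>2$ known in vacuum [16, 17]. That would require controlling the null hypersurfaces of $g$ in the presence of the source $\rho_B$, which the estimate (17) allowed us to avoid.
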